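\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}
\newcommand{\tA}{\tilde{\mathscr A}}
\newcommand{\C}{\mathscr C}
\newcommand{\E}{\mathscr E}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\hto}{\rightsquigarrow}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}

\title{The link DG category by generators and homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berest, Eshmatov and Yeung associate a DG category to a link in $\bR^3$
presented as a closed braid. Their main theorem says that its
quasi-isomorphism type is a link invariant and that it extends the fully
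noncommutative knot DGA of Ekholm, Etnyre, Ng and Sullivan. We give a short
proof of this theorem by changes of generators. Markov invariance follows
from three identities and one cancellation, none of which depends on the
braid. No model categories, resolutions or holomorphic curves are needed.
We also derive the application to perverse sheaves singular along the link.
\end{abstract}

\maketitle

\section{Introduction}

Knot contact homology was defined by Ng \cite{Ng05,Ng08} as the homology of
a differential graded (DG) algebra written down from a braid. Ekholm,
Etnyre, Ng and Sullivan \cite{EENS} identified a fully noncommutative
version of this algebra with the Legendrian DGA of the unit conormal bundle
of the closed braid. In \cite{BEY}, Berest, Eshmatov and Yeung enlarged the
algebra to a DG category $\tA$, the \emph{fully noncommutative link DG
category}. Their main theorem \cite[Theorem~7.4]{BEY} states that $\tA$,
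together with its meridian and longitude parameters, is a link invariant up
to quasi-isomorphism, and that the knot DGA is recovered from it as an
endomorphism algebra. The purpose of this paper is to give an elementary
proof of both statements (Theorem~\ref{main}).

Let us recall the existing approaches. The proof outlined in \cite{BEY}
(see also \cite{Y17}) begins with a general invariance theorem for homotopy
braid closures in a model category. One must then verify its hypotheses,
resolve the input category, build a cylinder on the resolution and compute
a homotopy pushout. An intrinsic construction, related to relative
Calabi--Yau completions, is given in \cite{Y16}; it also rests on the
homotopy theory of DG categories. For the knot DGA alone, invariance follows
from the theory of holomorphic curves \cite{EENS}. It can also be checked
directly, as in \cite{Ng05,Ng08,Ng11}, by following the generators and two
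braid-dependent matrices $\Phi^L,\Phi^R$ through each Markov move.

Our model is the Artin--Birman presentation
$\langle x_1,\dots,x_n\mid x_j=\beta(x_j)\rangle$ of the link group. Its
Markov invariance needs only two kinds of steps: rewriting one relation
with the help of the others, and deleting a generator together with a
relation that defines it. We read $\tA$ as a presentation of the same shape,
in which a generator is a pair of arrows and a relation is a freely
adjoined homotopy between two pairs. We then show that the first kind of
step is a strict isomorphism of DG categories (Lemma~\ref{moves}) and that
the second is a quasi-isomorphism (Lemma~\ref{cancel}). After this, each
Markov move takes a few lines. The matrices $\Phi^L,\Phi^R$ appear only in
the comparison with \cite{EENS}, where they are part of the definition.

Several ingredients are borrowed. The formulas for a homotopy are those of
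\cite{BEY}, where they are derived from the Baues--Lemaire cylinder
\cite{BL}. The free generators of Lemma~\ref{corner} also appear there. The
order of steps in the Markov argument is the familiar one for groups and
racks \cite{Wad,CP,FR}. Stabilizations are due to Chekanov \cite{Che}. The
auxiliary object in Lemma~\ref{cancel} imitates Ng's extra strand, and the
redistribution of weights and the matrix substitutions of
Section~\ref{DGA} are in the spirit of \cite{Ng11}. Our contribution is to
carry out the Markov argument on the explicit DG category itself, by means
of Lemmas~\ref{moves} and~\ref{cancel}. The results of \cite{BEY} about
homotopy braid closures (such as Theorems 3.4 and 7.5 there) are neither
used nor reproved.

Section~\ref{def} defines $\tA$ and states the theorem.
Section~\ref{markov} proves invariance, and Section~\ref{DGA} makes the
comparison with the knot DGA; this completes the proof.
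Section~\ref{perv} treats the application to perverse sheaves, and
Section~\ref{rem} records two by-products of the argument.

\section{The link DG category}\label{def}

Fix a commutative ring $k$. Let $R_0$ be the $k$-category with objects
$1,\dots,r$, endomorphism algebras $k[\lambda_i^{\pm1},\mu_i^{\pm1}]$ and
no nonzero arrows between distinct objects. Put
$G_i=\{\pm\lambda_i^p\mu_i^q:p,q\in\bZ\}$. We work over any $k$-category
$R$ with a $k$-linear functor $R_0\to R$, and keep the names
$i,\lambda_i,\mu_i$ for the images. The main case is $R=R_0$.

Our DG categories are graded homologically, in degrees $\ge0$. Unless stated
otherwise, they receive a functor from $R$, and their objects are those of
$R$ and one further object $0$. Functors between them fix the objects and
commute with the functors from $R$. We write $fg$ for $f\circ g$ and $1$ for
any identity arrow.

A \emph{pair of color $i$} in a DG category $\C$ is a couple $x=(a,a^*)$
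of degree $0$ arrows $a:i\to0$ and $a^*:0\to i$ with $a^*a=\mu_i-1$. The
arrow $T_x=1+aa^*$ is invertible, with inverse $1-a\mu_i^{-1}a^*$. If $g$ is
an invertible degree $0$ endomorphism of $0$ and $\gamma\in G_i$, then
$gx\gamma:=(ga\gamma,\ \gamma^{-1}a^*g^{-1})$ is again a pair of color $i$.
Since $T_xa=a\mu_i$ and $a^*T_x=\mu_ia^*$, we have
\begin{equation}\label{rack}
T_x\,x=x\,\mu_i,\qquad\text{and clearly}\qquad T_{gx\gamma}=g\,T_x\,g^{-1}.
\end{equation}

The braid group $B_n$ acts on the right on $n$-tuples of pairs. The
generator $\sigma_m$ and its inverse change the entries $m,m+1$ by
\[
(x,y)\,\sigma_m=(T_x\,y,\ x),\qquad (x,y)\,\sigma_m^{-1}=(y,\ T_y^{-1}x).
\]
Indeed, both sides of the braid relation send $(x,y,z)$ to
$(T_xT_yz,\,T_xy,\,x)$. This is the Gelfand--MacPherson--Vilonen action
\cite{GMV}. By \eqref{rack}, a braid word $\beta$ determines a permutation
$s$ and group words $g_1,\dots,g_n$ such that
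\begin{equation}\label{word}
(\x\beta)_j=g_j(T_{x_1},\dots,T_{x_n})\,x_{s(j)}
\qquad\text{for all }\x=(x_1,\dots,x_n).
\end{equation}

\begin{defn}
Let $x=(a,a^*)$ and $y=(c,c^*)$ be pairs of color $i$. A \emph{homotopy}
$x\hto y$ is a triple of arrows $b:i\to0$, $\,b^*:0\to i$, $\,\eta:i\to i$,
of degrees $1,1,2$, with
\[
db=c-a,\qquad db^*=c^*-a^*,\qquad d\eta=-b^*a-c^*b .
\]
We write $\C\langle x\hto y\rangle$ for $\C$ with such a triple freely
adjoined. This makes sense because $d(-b^*a-c^*b)=a^*a-c^*c=0$.
\end{defn}

Likewise, $\C\langle z\rangle$ denotes $\C$ with a pair $z$ of a given color
freely adjoined, and $R\langle\x\rangle$ denotes the category freely
generated by $R$, the object $0$ and pairs $x_1,\dots,x_n$.

Let $\beta\in B_n$ close to an oriented link $L=L_1\cup\dots\cup L_r$. The
strands of $L_i$ form a cycle $S_i$ of $s$, and we give $x_j$ the color $i$
for $j\in S_i$. Let $w_i$ be the writhe of $L_i$, that is, the exponent sum
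of the crossings of $L_i$ with itself. A \emph{system of weights} is a
tuple $\bg=(\gamma_1,\dots,\gamma_n)$ with
\begin{equation}\label{weights}
\gamma_j\in G_i\quad(j\in S_i),\qquad
\prod_{j\in S_i}\gamma_j=\lambda_i^{-1}\mu_i^{-w_i}.
\end{equation}

\begin{defn}\label{linkcat}
The \emph{link DG category} of $\beta$ is
\[
\tA_\beta=R\langle\x\rangle\,
\big\langle\,x_j\hto(\x\beta)_j\,\gamma_j\ :\ j=1,\dots,n\,\big\rangle .
\]
\end{defn}

For $R=R_0$, with $\gamma_j=1$ except at one strand $j_i$ of each
component, this is \cite[Definition~7.1]{BEY}, generator for
generator.\footnote{The term $-a_j$ in the formula for $d(b_j^*)$ there
should be read as $-a_j^*$.}

A \emph{stabilization} of an arbitrary DG category $\E$ is obtained by
freely adjoining arrows $t_1,\dots,t_N$ and their differentials
$dt_1,\dots,dt_N$. The inclusion of $\E$ is then a quasi-isomorphism: it has
a complement which is a direct sum of tensor products of complexes, each
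with a contractible factor $kt_j\to k\,dt_j$.

\begin{thm}[{\cite[Theorem~7.4]{BEY}}]\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] If two braids close to isotopic oriented links with numbered
components, then their link DG categories, for any weights, are joined by a
chain of quasi-isomorphisms under $R$. In particular, the quasi-isomorphism
type of the pair $(R_0,\tA_\beta)$ is a link invariant.
\item[(b)] Let $k=\bZ$, and collapse the objects $1,\dots,r$ to one object.
Its endomorphism DG algebra is isomorphic to a stabilization of the fully
noncommutative knot DGA of \cite{EENS}, the parameters being matched by
\eqref{param}.
\end{enumerate}
\end{thm}

In \cite{BEY} the two algebras in (b) are said to coincide. The first is
presented with $2n$ more generators than the second, and (b) says that
these cancel in pairs.

\section{Markov invariance}\label{markov}

We begin with the rules for rewriting a relation.

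\begin{lem}\label{moves}
Let $x,y$ be pairs of color $i$ in $\C$, and let $g,\gamma$ be as in
\eqref{rack}.
\begin{enumerate}
\item \emph{(Translation)} A homotopy $x\hto y$ gives a homotopy
$gx\gamma\hto gy\gamma$, and
$\C\langle x\hto y\rangle\cong\C\langle gx\gamma\hto gy\gamma\rangle$.
\item \emph{(Sliding)} If $\C$ contains a homotopy $y\hto z$, then
$\C\langle x\hto y\rangle\cong\C\langle x\hto z\rangle$.
\item \emph{(Crossing)} A homotopy $x\hto y$ gives a homotopy
$T_xz\hto T_yz$ for every pair $z$.
\end{enumerate}
The isomorphisms in $(1)$ and $(2)$ are the identity on $\C$.
\end{lem}

\begin{proof}
Write $x=(a,a^*)$, $y=(c,c^*)$, $z=(f,f^*)$, and let $(b,b^*,\eta)$ be a
homotopy $x\hto y$.

(1) The triple $(gb\gamma,\ \gamma^{-1}b^*g^{-1},\ \gamma^{-1}\eta\gamma)$
is a homotopy $gx\gamma\hto gy\gamma$. When $b,b^*,\eta$ are free
generators over $\C$, this is an invertible change of generators.

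(2) Let $(h,h^*,\zeta)$ be the homotopy $y\hto z$. Then
$(b+h,\ b^*+h^*,\ \eta+\zeta-h^*b)$ is a homotopy $x\hto z$, because
\begin{align*}
d(\eta+\zeta-h^*b)&=-b^*a-c^*b-h^*c-f^*h-(f^*-c^*)b+h^*(c-a)\\
&=-(b^*+h^*)a-f^*(b+h).
\end{align*}
Since $h,h^*,\zeta$ lie in $\C$, this change of generators is triangular,
hence invertible.

(3) Put $\tau=ba^*+cb^*$, so that $d\tau=T_y-T_x$. The required homotopy is
\[
(\,\tau f,\ \ -f^*T_y^{-1}\tau\,T_x^{-1},\ \ 0\,).
\]
Its first two entries have differentials $T_yf-T_xf$ and
$f^*T_y^{-1}-f^*T_x^{-1}$. The third condition reads
$0=(f^*T_y^{-1}\tau T_x^{-1})(T_xf)-(f^*T_y^{-1})(\tau f)$, which holds.
\end{proof}

To delete a generator we need a free presentation. Call $\C$
\emph{standard} if, as a graded category, it is generated over $R$ by a set
$V$ of arrows from objects of $R$ to $0$, a set $V^*$ of arrows from $0$ to
objects of $R$, and a set $F$ of arrows between objects of $R$, subject
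only to relations $a^*a=\mu_i-1$ for some distinct couples
$(a,a^*)\in V\times V^*$. Any category built from $R$ by adjoining pairs
and homotopies is standard. Let $\C^\circ\subset\C$ be the full subcategory
on the objects of $R$.

\begin{lem}\label{corner}
If $\C$ is standard, then $\C^\circ$ is freely generated over $R$ by $F$
and by those products $uv$ $(u\in V^*,\ v\in V)$ that do not occur in a
relation.
\end{lem}

\begin{proof}
A composable word with both ends in $R$ visits $0$ exactly in the middle of
its subwords $uv$, and these subwords do not overlap. This proves the lemma
when there are no relations. Each relation has both ends in $R$, and sets
one of the free generators $uv$ equal to an element of $R$.
\end{proof}

\begin{lem}\label{cancel}
Let $y$ be a pair in a standard DG category $\C$, and let
$\mathscr D=\C\langle z\rangle\langle z\hto y\rangle$. Then
$\mathscr D^\circ$ is a stabilization of $\C^\circ$, and
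$\C\to\mathscr D$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Write $z=(a,a^*)$, $y=(c,c^*)$, and let $(b,b^*,\eta)$ be the new homotopy.
By Lemma~\ref{corner}, $\mathscr D^\circ$ is freely generated over
$\C^\circ$ by
\[
\begin{array}{cccc}
ub,\quad& b^*v,\quad& \eta,\quad& \eta+b^*b,\\[2pt]
ua,\quad& a^*v,\quad& b^*a,\quad& a^*b,
\end{array}
\]
where $u\in V^*$ and $v\in V$ run over the generators of $\C$. Let
$\mathscr T$ be the graded subcategory generated by $\C^\circ$ and the upper
row. An arrow $f$ of $\C$ from $0$ to an object of $R$ has the form
$\sum f_uu$ with $f_u\in\C^\circ$, so $fb\in\mathscr T$. In the same way
$b^*f\in\mathscr T$ for an arrow $f$ of $\C$ from an object of $R$ to $0$.
Now
\begin{align*}
d(ub)&=(du)b\pm(uc-ua), & d\eta&=-b^*a-c^*b,\\
d(b^*v)&=c^*v-a^*v-b^*dv, & d(\eta+b^*b)&=-a^*b-b^*c .
\end{align*}
So the differential of each upper generator is, up to sign, the generator
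below it plus an element of $\mathscr T$. We may therefore replace the lower
row by the differentials of the upper row. This proves the first claim, and
shows that $\C^\circ\to\mathscr D^\circ$ is a quasi-isomorphism.

To include the object $0$, add to $R$ an isolated object $\infty$ with
endomorphism ring $k$. Add to $\C$ and $\mathscr D$ free degree $0$ arrows
$q:\infty\to0$ and $q^*:0\to\infty$. The enlarged $\C$ is standard, so the
first claim applies to it. Its Hom complexes split according to the number
of letters $q,q^*$. Among the summands are $q^*\C(i,0)$, $\,\C(0,i)q$ and
$q^*\C(0,0)q$, which are copies of the remaining Hom complexes of the
original $\C$. The same holds for $\mathscr D$, and a direct summand of a
quasi-isomorphism is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(a)}]
The homotopies of $\tA_\beta$ are all attached to pairs in
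$R\langle\x\rangle$. We can therefore regard any one of them as adjoined
last, and modify it by Lemma~\ref{moves} using the others. By Markov's
theorem \cite[Chapter~2]{Bir}, with the numbering of components carried
along, it suffices to treat a change of weights, conjugation by a generator,
and the moves $\beta\mapsto\beta\sigma_n^{\pm1}\in B_{n+1}$.

\smallskip
\emph{Weights.} For $\delta_j\in G_i$ $(j\in S_i)$, the substitution
$x_j\mapsto x_j\delta_j$ is an automorphism of $R\langle\x\rangle$ fixing
every $T_{x_j}$. Apply it, and translate the $j$th homotopy by
$\delta_j^{-1}$. By \eqref{word}, this replaces $\gamma_j$ by
$\gamma_j\delta_{s(j)}\delta_j^{-1}$. Any two tuples with the same product
over each cycle of $s$ are related in this way.

\smallskip
\emph{Conjugation.} Let $\sigma=\sigma_m$ and $y_j=(\x\beta)_j\gamma_j$.
Translate $x_{m+1}\hto y_{m+1}$ by $T_{x_m}$. By Lemma~\ref{moves}(3), the
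homotopy $x_m\hto y_m$ gives one from $T_{x_m}y_{m+1}$ to $T_{y_m}y_{m+1}$.
Sliding along it, we obtain $T_{x_m}x_{m+1}\hto T_{y_m}y_{m+1}$. The $n$
homotopies are now $(\x\sigma)_j\hto(\y\sigma)_j$. The tuple $\x'=\x\sigma$
again generates $R\langle\x\rangle$ freely, since $\sigma$ acts invertibly.
By \eqref{rack}, $(\y\sigma)_j=(\x'\sigma^{-1}\beta\sigma)_j\,\gamma'_j$,
where $\bg'$ is $\bg$ with the entries $m,m+1$ exchanged. Hence
$\tA_\beta\cong\tA_{\sigma^{-1}\beta\sigma}$.

\smallskip
\emph{Adding a strand.} Put $z=x_{n+1}$ and $y=(\x\beta)_n$. Let $i$ be
their color, and let $\mu=\mu_i$. The move changes $w_i$ by $\pm1$, and we
keep the first $n-1$ homotopies as they are.

For $\beta\sigma_n$, take the last two weights to be $\mu^{-1}\gamma_n$ and
$1$. The last two homotopies are
\[
x_n\hto T_y\,z\,\mu^{-1}\gamma_n,\qquad z\hto y .
\]
A translate of the second leads from $T_yz\mu^{-1}\gamma_n$ to
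$T_yy\mu^{-1}\gamma_n=y\gamma_n$. So we can slide the first to
$x_n\hto y\gamma_n$.

For $\beta\sigma_n^{-1}$, take the last two weights to be $\gamma_n$ and
$\mu$. The last two homotopies are
\[
x_n\hto z\gamma_n,\qquad z\hto T_z^{-1}y\,\mu .
\]
Since $T_zz\mu^{-1}=z$, translation turns the second into $z\hto y$. Again
we can slide the first to $x_n\hto y\gamma_n$.

In both cases
$\tA_{\beta\sigma_n^{\pm1}}\cong\tA_\beta\langle z\rangle\langle z\hto y\rangle$,
and Lemma~\ref{cancel} finishes the proof.
\end{proof}

\section{The fully noncommutative knot DGA}\label{DGA}

Collapsing the objects $1,\dots,r$ means reading Definition~\ref{linkcat}
over a category $R$ with one object. To match \cite{EENS} we take
$R=\bZ[\lambda_1^{\pm1},\mu_1^{\pm1},\dots,\lambda_r^{\pm1},\mu_r^{\pm1}]$.
The calculation never commutes parameters of different components, so it
holds equally over the free product of the $r$ Laurent rings.

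We recall the knot DGA from \cite[Theorem~1.1]{EENS}, writing
$\bar\lambda_i,\bar\mu_i$ for the parameters used there. Consider variables
$a_{jl}$ $(0\le j\ne l\le n)$ and invertible variables $\nu_1,\dots,\nu_n$.
The substitution $\phi_{\sigma_m}$ exchanges $\nu_m$ and $\nu_{m+1}$, acts
for $j\ne m,m+1$ by
\begin{equation}\label{phi}
\begin{gathered}
a_{m+1,j}\mapsto a_{mj},\qquad a_{j,m+1}\mapsto a_{jm},\qquad
a_{mj}\mapsto a_{m+1,j}-a_{m+1,m}a_{mj},\\
a_{jm}\mapsto
\begin{cases}
a_{j,m+1}-a_{jm}a_{m,m+1}&(j<m),\\
a_{j,m+1}-a_{jm}\nu_ma_{m,m+1}\nu_{m+1}^{-1}&(j>m+1),
\end{cases}\\
a_{m,m+1}\mapsto-a_{m+1,m},\qquad
a_{m+1,m}\mapsto-\nu_ma_{m,m+1}\nu_{m+1}^{-1},
\end{gathered}
\end{equation}
and fixes the other variables. Composing these substitutions gives
$\phi_\beta$. Invertible $n\times n$ matrices $\Phi^L,\Phi^R$ are defined by
$\phi_\beta(a_{j0})=\sum_l\Phi^L_{jl}a_{l0}$ and
$\phi_\beta(a_{0j})=\sum_la_{0l}\Phi^R_{lj}$. One then sets
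$\nu_j=\bar\mu_i$ for $j\in S_i$.

Let $A$ be the $n\times n$ matrix with entries $a_{jl}$ above the diagonal,
$1+\nu_j$ on it, and $a_{jl}\nu_l$ below it. Let $\Lambda$ be the diagonal
matrix with entry $\bar\lambda_i$ at the first strand of each $S_i$ and $1$
elsewhere. The knot DGA is freely generated over $R$ by the off-diagonal
entries of $A$, the off-diagonal entries of a matrix $B$ with zero diagonal,
and all entries of matrices $C$ and $E$. The degrees are $0,1,1,2$
respectively, and
\begin{equation}\label{eens}
\begin{gathered}
dB=-\Lambda^{-1}A\Lambda+\Phi^LA\Phi^R,\qquad dC=A\Lambda+A\Phi^R,\\
dE=B(\Phi^R)^{-1}+B\Lambda^{-1}-\Phi^LC\Lambda^{-1}
+\Lambda^{-1}C(\Phi^R)^{-1}.
\end{gathered}
\end{equation}
The two sets of parameters differ by signs and by the framing:
\begin{equation}\label{param}
\bar\mu_i=-\mu_i,\qquad \bar\lambda_i=-\lambda_i(-\mu_i)^{w_i}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(b)}]
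Given a tuple of pairs $x_j=(a_j,a_j^*)$, put $\nu_j=-1-a_j^*a_j$ and
\[
a_{0j}=a_j,\qquad a_{j0}=a_j^*,\qquad
a_{jl}=\begin{cases}-a_j^*a_l&(0<j<l),\\ -a_j^*a_l\,\nu_l^{-1}&(j>l>0).\end{cases}
\]
Then \eqref{phi} expresses these quantities for $\x\sigma_m$ in terms of
those for $\x$. For $j=0$ this says that
\[
T_{x_m}a_{m+1}=a_{m+1}-a_m\,a_{m,m+1},\qquad
a_{m+1}^*T_{x_m}^{-1}=a_{m+1}^*-a_{m+1,m}\,a_m^* .
\]
The formulas for $j>0$ follow on multiplying by $a_j^*$ or $a_j$, and the
last line of \eqref{phi} follows from \eqref{rack}. Let $\ba$ be the row
$(a_j)$ and $\ba^*$ the column $(a_j^*)$. Then $A=-\ba^*\ba$, and by
induction on the length of $\beta$ the row and column of $\x\beta$ are
$\ba\Phi^R$ and $\Phi^L\ba^*$.

Since $S_i$ is a single cycle, $w_i\equiv|S_i|-1\pmod 2$. So by
\eqref{param} the diagonal entries of $\Gamma=-\Lambda^{-1}$ satisfy
\eqref{weights}. We use them as weights, which does not change the
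isomorphism class of $\tA_\beta$ (Section~\ref{markov}). Put
$P=\Gamma^{-1}\Phi^L$ and $Q=\Phi^R\Gamma$. Assemble the homotopies into a
row $\bb$, a column $\bb^*$ and a matrix
$H=\operatorname{diag}(\eta_1,\dots,\eta_n)$, so that $d\bb=\ba(Q-1)$ and
$d\bb^*=(P-1)\ba^*$. By Lemma~\ref{corner}, the algebra $\tA_\beta^\circ$ is
free over $R$ on the off-diagonal entries of $A$, the $\eta_j$, and the
entries of
\[
X=\bb^*\ba,\qquad Y=\ba^*\bb,\qquad Z=\bb^*\bb .
\]
The Leibniz rule gives
\[
dX=(1-P)A,\qquad dY=A(1-Q),\qquad dZ=(P-1)Y-X(Q-1),
\]
and $-dH$ is the diagonal part of $X+PY$. Let $W=X+PY+dH$ be the
off-diagonal part, and let $Z'=Z-H(Q-1)$. Replacing $X,Z$ by $dH,W,Z'$ is a
triangular change of generators, and
\[
dW=A-PAQ,\qquad dZ'=PYQ-Y-W(Q-1).
\]
Thus $\tA_\beta^\circ$ is the stabilization, by the $\eta_j$ and $d\eta_j$,
of the DG algebra generated by $A,W,Y,Z'$. Finally, make the invertible
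substitution
\[
B=-\Gamma W\Gamma^{-1},\qquad C=-Y\Gamma^{-1},\qquad E=-\Gamma Z'Q^{-1}.
\]
It gives $dB=\Gamma(PAQ-A)\Gamma^{-1}$, $\ dC=A(Q-1)\Gamma^{-1}$ and
\[
dE=-\Gamma WQ^{-1}+\Gamma W-\Gamma PY+\Gamma YQ^{-1},
\]
which are the formulas \eqref{eens}.
\end{proof}

\section{The link category and perverse sheaves}\label{perv}

In this section $R=R_0$ and $k$ is a field. Put
$\tilde A_L=H_0(\tA_\beta)$. Let $\mathsf{Perv}(\bR^3,L)$ be the category of
perverse sheaves constructible for the strata $L$ and $\bR^3\setminus L$,
with perversity $p(1)=0$, $p(3)=-1$.

\begin{thm}[{\cite[Section~7]{BEY}}]
The category $\mathsf{Perv}(\bR^3,L)$ is equivalent to the category of
finite-dimensional left $\tilde A_L$-modules.
\end{thm}

As in \cite{BEY}, the proof is by gluing. We cut along a tubular
neighborhood of $L$ (compare \cite{Gao}), so only the disk with one marked
point is needed. We use three classical facts.
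\begin{enumerate}
\item[(i)] With $g_j=g_j(t_1,\dots,t_n)$ as in \eqref{word}, the link group
is $\pi=\langle t_1,\dots,t_n\mid t_j=g_jt_{s(j)}g_j^{-1}\rangle$
\cite[Theorem~2.2]{Bir}. The word $g_j$ lists the arcs under which a strand
passes. So for $j=j_i$, the elements $m_i=t_j$ and
$l_i=g_jg_{s(j)}\cdots g_{s^{|S_i|-1}(j)}\,t_j^{-w_i}$ are a meridian and a
longitude of $L_i$ \cite[Chapter~3]{BZ}.
\item[(ii)] Perverse sheaves form a stack \cite[\S10.2]{KS}. Pullback
identifies perverse sheaves on a stratified manifold with those on its
product with an interval, for the product strata and the same perversity
values \cite[\S2.7 and \S3.3]{KS}.
\item[(iii)] Perverse sheaves on a disk $D$, singular only at the center,
are equivalent to diagrams $a:U'\to U$, $\,a^*:U\to U'$ of
finite-dimensional spaces with $1+aa^*$ invertible. The restriction to the
punctured disk is the shifted local system with fiber $U$ and monodromy
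$1+aa^*$ \cite{MV,GMV}.
\end{enumerate}

\begin{proof}
Take $\gamma_j=1$ except at the strands $j_i$. The category $\tilde A_L$ is
the quotient of $R_0\langle\x\rangle$ by the relations
$x_j=(\x\beta)_j\gamma_j$. By \eqref{rack}, the $T_{x_j}$ then satisfy the
relations of $\pi$. Hence nothing changes if we adjoin $k[\pi]$ at the
object $0$ and impose $t_j=T_{x_j}$. For $j\in S_i\setminus\{j_i\}$, the
relation $x_j=g_jx_{s(j)}$ eliminates $x_j$ and makes $t_j=T_{x_j}$ a
consequence of $t_{s(j)}=T_{x_{s(j)}}$. For $x=x_{j_i}$ there remain the
relations $T_x=m_i$ and
$x=l_im_i^{w_i}x\lambda_i^{-1}\mu_i^{-w_i}=l_ix\lambda_i^{-1}$.

A module therefore consists of a representation $U$ of $\pi$ and, for each
$i$, a space $U_i$ with an automorphism $\lambda_i$ and maps
$a:U_i\to U$, $\,a^*:U\to U_i$ such that
\begin{equation}\label{data}
1+aa^*=m_i,\qquad l_ia=a\lambda_i,\qquad a^*l_i=\lambda_ia^*.
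\end{equation}
The operator $\mu_i=1+a^*a$ is automatically invertible and commutes with
$\lambda_i$.

Now cover $\bR^3$ by $\bR^3\setminus L$ and disjoint tubular neighborhoods
$N_i\cong D\times S^1$ of the $L_i$, with coordinates chosen so that the two
circle directions are $m_i$ and $l_i$. On $\bR^3\setminus L$, a perverse
sheaf is a representation $U$ of $\pi$. By (ii), applied to a cover of $S^1$
by intervals, a perverse sheaf on $N_i$ is a diagram as in (iii) together
with an automorphism. Gluing along $N_i\setminus L_i$ identifies the fiber of
this diagram with $U$, its monodromy with $m_i$, and the action of the
automorphism on the fiber with $l_i$. These are exactly the data
\eqref{data}. On both sides, morphisms are the linear maps commuting with
all the operators.
\end{proof}

\section{Further remarks}\label{rem}

{\bf 1.} {\it Stable tame isomorphism.} A change of free generators is
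\emph{tame} if it is a composite of relabelings and of steps that replace
one generator $t$ by $\gamma t\gamma'+f$, where $\gamma,\gamma'$ lie in the
groups $G_i$ and $f$ does not involve $t$. All our changes of generators are
tame on $\tA_\beta^\circ$. In Section~\ref{markov}, the only ones that are
not visibly triangular replace two arrows $v,v^*$ by $T_xv,\ v^*T_x^{-1}$,
where $x=(a,a^*)$ is a free pair other than $(v,v^*)$. Such a change fixes
$v^*v$, sends $a^*v$ to $\mu_ia^*v$, and sends every other $uv$ to
$uv+(ua)(a^*v)$; it acts similarly on the products beginning with $v^*$. So
it is tame. In Section~\ref{DGA}, $Q$ is a product of $\Gamma$ and of
elementary and permutation matrices. We thus also recover the invariance of
the fully noncommutative knot DGA up to stable tame isomorphism, which in
\cite{EENS} is deduced from Legendrian isotopy invariance.

\smallskip
{\bf 2.} {\it Central parameters.} For a knot one may take $R=k$, with
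$\lambda,\mu\in k^\times$. Then $\tA_\beta$ is the knot DG category of
\cite[Section~5]{BEY}, whose invariance is therefore another case of
Theorem~\ref{main}(a).

\begin{thebibliography}{EENS}

\bibitem[BL]{BL} H.-J. Baues and J.-M. Lemaire, \emph{Minimal models in
homotopy theory}, Math. Ann. \textbf{225} (1977), 219--242.

\bibitem[BEY]{BEY} Yu. Berest, A. Eshmatov and W.-K. Yeung, \emph{Perverse
sheaves and knot contact homology}, C. R. Math. Acad. Sci. Paris
\textbf{355} (2017), 378--399. Numbering follows arXiv:1610.02438 (October
2016).

\bibitem[Bir]{Bir} J. S. Birman, \emph{Braids, Links, and Mapping Class
Groups}, Ann. of Math. Stud. \textbf{82}, Princeton Univ. Press, 1974.

\bibitem[BZ]{BZ} G. Burde and H. Zieschang, \emph{Knots}, 2nd ed., de
Gruyter, 2003.

\bibitem[Che]{Che} Yu. Chekanov, \emph{Differential algebra of Legendrian
links}, Invent. Math. \textbf{150} (2002), 441--483.

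\bibitem[CP]{CP} J. Crisp and L. Paris, \emph{Representations of the braid
group by automorphisms of groups, invariants of links, and Garside groups},
Pacific J. Math. \textbf{221} (2005), 1--27.

\bibitem[EENS]{EENS} T. Ekholm, J. Etnyre, L. Ng and M. Sullivan,
\emph{Knot contact homology}, Geom. Topol. \textbf{17} (2013), 975--1112.
Conventions follow arXiv:1109.1542.

\bibitem[FR]{FR} R. Fenn and C. Rourke, \emph{Racks and links in
codimension two}, J. Knot Theory Ramifications \textbf{1} (1992), 343--406.

\bibitem[Gao]{Gao} H. Gao, \emph{Augmentations and sheaves for links},
arXiv:2109.01285.

\bibitem[GMV]{GMV} S. Gelfand, R. MacPherson and K. Vilonen, \emph{Perverse
sheaves and quivers}, Duke Math. J. \textbf{83} (1996), 621--643.

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on Manifolds},
Grundlehren Math. Wiss. \textbf{292}, Springer, 1994.

\bibitem[MV]{MV} R. MacPherson and K. Vilonen, \emph{Elementary
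construction of perverse sheaves}, Invent. Math. \textbf{84} (1986),
403--435.

\bibitem[Ng05]{Ng05} L. Ng, \emph{Knot and braid invariants from contact
homology I}, Geom. Topol. \textbf{9} (2005), 247--297.

\bibitem[Ng08]{Ng08} L. Ng, \emph{Framed knot contact homology}, Duke Math.
J. \textbf{141} (2008), 365--406.

\bibitem[Ng11]{Ng11} L. Ng, \emph{Combinatorial knot contact homology and
transverse knots}, Adv. Math. \textbf{227} (2011), 2189--2219.

\bibitem[Wad]{Wad} M. Wada, \emph{Group invariants of links}, Topology
\textbf{31} (1992), 399--406.

\bibitem[Y16]{Y16} W.-K. Yeung, \emph{Relative Calabi--Yau completions},
arXiv:1612.06352, first version (2016).

\bibitem[Y17]{Y17} W.-K. Yeung, \emph{Representation homology and knot
contact homology}, Ph.D. thesis, Cornell University, 2017.

\end{thebibliography}

\end{document}
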